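\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Excyc}{\mathrm{Ex_{cyc}}}
\newcommand{\ee}{\mathrm{e}}


\begin{document}
\title{On a question about cycle extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
For a graph $F$, let $\Ex(n,F)$ and $\Excyc(n,F)$ be the families of $n$-vertex $F$-free graphs with the most edges and with the most cycles, respectively, and let $T_{n,r}$ be the $r$-partite Tur\'an graph. Morrison, Roberts and Scott [Maximising the number of cycles in graphs with forbidden subgraphs, J. Combin. Theory Ser. B, 147 (2021) 201--237] proved that $\Excyc(n,F)=\{T_{n,r}\}$ for large $n$ when $F$ has chromatic number $r+1\geq 3$ and a critical edge. They asked whether, for an arbitrary $F$ and large $n$, some member of $\Ex(n,F)$ has the most cycles. In this paper we show that the answer is negative for every chromatic number at least three. On the other hand, we prove that if $r\geq 3$ and the Tur\'an number of $F$ is $e(T_{n,r})+O(1)$, then $\Excyc(n,F)\subseteq \Ex(n,F)$ for large $n$. This statement is false for $r=2$.
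\end{abstract}

{{\bf Key words:} Number of cycles; Cycle extremal graph; Tur\'an graph.}

\section{Introduction}

A graph is {\sl $F$-free} when none of its subgraphs is a copy of $F$. The {\sl Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and $\Ex(n,F)$ is the family of graphs attaining it. We write $T_{n,r}$ for the {\sl Tur\'an graph}, the complete $r$-partite graph of order $n$ whose part sizes differ by at most one. Tur\'an \cite{Turan} proved that $\Ex(n,K_{r+1})=\{T_{n,r}\}$. For large $n$, Simonovits \cite{Sim} extended this to all graphs of chromatic number $r+1\geq 3$ with a {\sl critical edge}, that is, an edge whose deletion lowers the chromatic number. For a general $F$ with $\chi(F)=r+1$, the theorem of Erd\H{o}s, Stone and Simonovits \cite{ES46,ES66} gives
\begin{equation}\label{ESS}
\ex(n,F)=e(T_{n,r})+o(n^2).
\end{equation}

One may ask whether the members of $\Ex(n,F)$ remain optimal when the number of edges is replaced by another parameter. For the spectral radius, Cioab\u{a}, Desai and Tait \cite{CDT} conjectured that every optimal graph lies in $\Ex(n,F)$ whenever the members of $\Ex(n,F)$ exceed a Tur\'an graph by a bounded number of edges. Wang, Kang and Xue \cite{WKX} proved the conjecture, and their theorem has since been extended in \cite{Byrne,FGKLZ,FTZ}.

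In this paper the parameter is the total number $c(G)$ of cycles in a graph $G$. Let $\Excyc(n,F)$ be the family of $F$-free graphs of order $n$ that maximize $c(G)$. We call its members {\sl cycle extremal graphs}. Durocher, Gunderson, Li and Skala \cite{DGLS} conjectured that $T_{n,2}$ is the cycle extremal graph for the triangle, and Arman, Gunderson and Tsaturian \cite{AGT} confirmed this for large $n$. Morrison, Roberts and Scott \cite{MRS} then proved that $\Excyc(n,F)=\{T_{n,r}\}$ for large $n$ whenever $\chi(F)=r+1\geq 3$ and $F$ has a critical edge. At the end of their paper they raised the following question, which we state in our notation.

\begin{question}[Morrison et al. \cite{MRS}]\label{question}
Let $F$ be a fixed graph. Does $\Ex(n,F)$ contain a cycle extremal graph for all sufficiently large $n$?
\end{question}

Bipartite graphs give degenerate exceptions: if $F=2K_2$, then the star has the most edges and the triangle has more cycles. The substance of the question lies in the case $\chi(F)\geq 3$, where, as far as we know, it has been answered only for graphs with a critical edge. Our first theorem gives a positive answer under a hypothesis on the Tur\'an number alone.

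\begin{theorem}\label{main}
Let $r\geq 3$, and let $F$ be a graph with $\ex(n,F)=e(T_{n,r})+O(1)$. Then, for sufficiently large $n$,
$$\Excyc(n,F)\subseteq \Ex(n,F).$$
\end{theorem}

For $r\geq 3$ this contains the theorem of Morrison, Roberts and Scott. It also covers graphs with no critical edge, such as $k\geq 2$ copies of $K_{r+1}$ sharing one vertex \cite{CGPW}. The next two theorems show that neither hypothesis of Theorem \ref{main} can be dropped. Together they answer Question \ref{question} in the negative for every chromatic number at least three.

\begin{theorem}\label{three}
There is a graph $F$ with $\chi(F)=3$ and $\ex(n,F)=e(T_{n,2})+O(1)$ such that $\Excyc(n,F)\cap\Ex(n,F)=\emptyset$ for all sufficiently large odd $n$.
\end{theorem}

\begin{theorem}\label{linear}
For every $r\geq 3$ and $C>1$ there is a graph $F$ with $\chi(F)=r+1$ and $\ex(n,F)=e(T_{n,r})+O(n)$ having the following property. For all sufficiently large $n$, the family $\Ex(n,F)$ consists of one graph $H$, and some $F$-free graph of order $n$ has more than $C\cdot c(H)$ cycles.
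\end{theorem}

The plan of the proof of Theorem \ref{main} is taken from Wang, Kang and Xue \cite{WKX}. They apply the Tur\'an number of $F$ to subgraphs of bounded order, and they rebuild a poor vertex on the model of a good one. This makes the Perron vector almost constant, so that every edge has almost the same effect on the spectral radius. The optimal graph can then be compared with a member of $\Ex(n,F)$ that is never identified. The number of cycles comes with no eigenvector, and our main task is to find a substitute. We show that, for $r\geq 3$, the number of paths between $u$ and $v$ in a graph close to $T_{n,r}$ with large minimum degree is asymptotically proportional to $1/(d(u)d(v))$.

\section{Notation and Preliminaries}

This section fixes our conventions and collects the tools used later.

For a graph $G$ with vertex set $V$, we write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, $d_Y(v)=|N(v)\cap Y|$, and $\delta(G)$ for the minimum degree. For $X,Y\subseteq V$, let $e(X,Y)=\sum_{x\in X}d_Y(x)$. The join of two graphs is denoted by $G_1\vee G_2$. A {\sl directed path} is a path with at least one edge, traversed in one of its two directions. Let $p(G)$ be the number of directed paths in $G$, and let $p(A,B)$ be the number of those that start in $A$ and end in $B$. Throughout, $r$ and $F$ are fixed, and
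$$f=|V(F)|,\qquad D=\Big(1-\frac1r\Big)n.$$

Asymptotic statements refer to arbitrary sequences of graphs whose orders tend to infinity, and in proofs by contradiction we pass to subsequences freely. Since we may make the worst choice for each $n$, the error terms in such a statement are uniform over the vertices and sets involved. They are likewise uniform over all graphs that satisfy the hypotheses with the same error terms.

Given a partition $V=V_1\cup\cdots\cup V_r$, a pair of vertices is {\sl wrong} if it is an edge inside a part or a non-edge between two parts. The partition is a {\sl Tur\'an partition} if $|V_i|=n/r+o(n)$ for all $i$ and there are $o(n^2)$ wrong pairs. In that case we fix $\theta=o(1)$ such that the set $L$ of vertices lying in more than $\theta n$ wrong pairs has size at most $\theta n$. The vertices outside $L$ are {\sl typical}, and they have degree $D+o(n)$. If every vertex lies in $o(n)$ wrong pairs, we can take $L=\emptyset$.

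We use four known results.

\begin{lemma}[Erd\H{o}s \cite{Erdos}, Simonovits \cite{Sim}]\label{stability}
If $\chi(F)=r+1\geq 3$, then an $F$-free graph of order $n$ with at least $e(T_{n,r})-o(n^2)$ edges has a Tur\'an partition.
\end{lemma}

\begin{lemma}[Fang et al. \cite{FTZ}]\label{FTZ}
Let $\chi(F)=r+1\geq 3$. The following are equivalent.

(1) $F$ embeds in some $T_{m,r}$ with a star added inside one part, and also in some $T_{m,r}$ with a matching added inside one part.

(2) $\ex(n,F)=e(T_{n,r})+O(1)$.

(3) Every member of $\Ex(n,F)$ arises from $T_{n,r}$ by adding and deleting $O(1)$ edges.
\end{lemma}

\begin{lemma}[Cuckler and Kahn \cite{CK}]\label{CK}
A graph of order $n$ with minimum degree $\delta\geq n/2$ has at least $(\delta/(\ee+o(1)))^n$ Hamilton cycles.
\end{lemma}

\begin{lemma}[Br\'egman \cite{Bregman}]\label{Bregman}
The permanent of a square $(0,1)$-matrix with positive row sums $m_1,\ldots,m_n$ is at most $\prod_i (m_i!)^{1/m_i}$.
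\end{lemma}

The last result yields a weighted bound on the number of paths.

\begin{lemma}\label{weighted}
Let $|V|=n$ be large, let $w(x,y)\in[0,1]$ for distinct $x,y\in V$, and put $R_x=\sum_{y\neq x}w(x,y)$. Then
$$\sum_P\prod_{xy\in P}w(x,y)\leq n^2\prod_{x\in V}\Big(\frac{R_x}{\ee}+\sqrt n\Big),$$
where $P$ runs over the directed paths of the complete graph on $V$.
\end{lemma}

\begin{proof}
First let $w$ take only the values $0$ and $1$. A directed path from $u$ to $v$ defines a permutation that follows the path, sends $v$ to $u$, and fixes all other vertices. So the number of such paths of weight $1$ is at most the permanent of the matrix obtained from $w$ by setting the diagonal and the entry $(v,u)$ equal to $1$. Row $x$ of this matrix has sum at most $R_x+2$. Since $(m!)^{1/m}\leq m/\ee+O(\log n)$ for $1\leq m\leq n$, the bound follows from Lemma \ref{Bregman}.

In general, replace the entries $w(x,y)$ by independent $(0,1)$-variables with these means. The expectation of each side is then its value at $w$.
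\end{proof}

We also need two standard constructions, both of which appear in \cite{WKX} in a similar form.

\begin{lemma}\label{tools}
Let $V_1,\ldots,V_r$ be a Tur\'an partition of $G$.

(1) Let $\ell$ be fixed, let $X\subseteq V_j\setminus L$ have bounded size, and let $Y_i\subseteq V_i$ have size $\Omega(n)$ for $i\neq j$. Then there are $\ell$-sets $S_i\subseteq Y_i$ $(i\neq j)$ that are completely joined to $X$ and to each other.

(2) If $G$ is $F$-free, then there is a set $Y\subseteq V\setminus L$ of size $D+o(n)$ with the following property. For every $Z\subseteq L$, deleting all edges that meet $Z$ and then joining $Z$ completely to $Y$ produces an $F$-free graph.
\end{lemma}

\begin{proof}
(1) Choose the vertices one at a time from the sets $Y_i\setminus L$. Each vertex of $X$ and each earlier choice rules out only $o(n)$ candidates.

(2) Take $f$ typical vertices in $V_1$, and let $Y$ be the set of their common neighbors outside $V_1\cup L$. In a copy of $F$ in the new graph, the vertices of $Z$ could be exchanged for distinct unused ones among these $f$ vertices. This would give a copy of $F$ in $G$.
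\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $r\geq 3$. A graph is called {\sl admissible} if it has a Tur\'an partition and its minimum degree is at least $(3/5-o(1))n$. The graph $T_{n,r}$ is admissible, and deleting a bounded number of vertices preserves admissibility.

The proof runs as follows. We first show that the ends of a random path in an admissible graph are almost uniform and independent. From this we compute how the number of cycles responds to a change at one vertex or one edge, and we estimate the loss caused by unequal parts. Next we show that a cycle extremal graph has large minimum degree and differs from a complete $r$-partite graph in boundedly many edges. Finally we compare it with a member of $\Ex(n,F)$.

\begin{lemma}\label{concentration}
Let $G$ be admissible. Then $p(G)\geq c(G)\geq (D/\ee)^n\ee^{-o(n)}$. Moreover, for fixed $0<\gamma<1$ and any $X,Y\subseteq V$, all but at most $\ee^{-\gamma^2n/10}p(G)$ directed paths $P$ satisfy
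$$\Big|g(P)-\frac{e(X,Y)}{D}\Big|\leq\gamma n,$$
where $g(P)$ is the number of steps of $P$ from $X$ to $Y$.
\end{lemma}

\begin{proof}
The graph $G-L$ has minimum degree $D-o(n)\geq n/2$. By Lemma \ref{CK}, it has at least $(D/\ee)^{n-|L|}\ee^{-o(n)}$ Hamilton cycles. Insert the vertices of $L$ into such a cycle in a fixed order. Each has at least $0.59n$ neighbors on the current cycle, so it is adjacent to both ends of at least $n/6$ edges of that cycle. Different choices lead to different cycles, and the first assertion follows.

Put $m=e(X,Y)/D\leq 2n$, and let $|t|\leq 1$. Define $w(x,y)=\ee^{t-|t|}$ if $xy$ is an edge with $x\in X$ and $y\in Y$. Let $w(x,y)=\ee^{-|t|}$ for the other ordered pairs of adjacent vertices, and $w(x,y)=0$ for non-edges. A path has fewer than $n$ steps, so Lemma \ref{weighted} gives
$$\sum_P \ee^{tg(P)}\leq n^2\prod_{x\in V}\Big(\frac{d(x)+Du_x}{\ee}+\ee\sqrt n\Big),$$
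where $u_x=(\ee^t-1)d_Y(x)/D$ for $x\in X$, and $u_x=0$ otherwise. The factor of a typical vertex is at most $(D/\ee)\exp(u_x+o(1))$, and every factor is at most $(D/\ee)\exp(u_x+2)$. Also $\sum_xu_x=(\ee^t-1)m\leq tm+2t^2n$. Therefore
$$\sum_P \ee^{t(g(P)-m)}\leq (D/\ee)^n\exp(2t^2n+o(n))\leq p(G)\exp(2t^2n+o(n)).$$
Taking $t=\pm\gamma/4$, we see that at most $p(G)\exp(-\gamma^2n/8+o(n))$ paths violate the required inequality.
\end{proof}

The case $X=Y=V$ shows that all but $o(p(G))$ directed paths have $n-o(n)$ vertices. The next proof counts the path rotations of P\'osa \cite{Posa} in two ways.

\begin{lemma}\label{ends}
Let $G$ be admissible. For any $A,B\subseteq V$,
$$p(A,B)=\Big(\frac{|A||B|}{n^2}+o(1)\Big)p(G).$$
\end{lemma}

\begin{proof}
Fix $A$, and put $\mu(S)=p(A,S)/p(G)$ for $S\subseteq V$. Consider the pairs $(P,v_i)$ in which $P=v_0v_1\cdots v_k$ is a directed path starting in $A$ and $v_i$ is adjacent to $v_k$. Let
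$$P'=v_0\cdots v_iv_kv_{k-1}\cdots v_{i+1}.$$
The map $(P,v_i)\mapsto(P',v_i)$ is an involution on these pairs, and $P'$ ends at $v_{i+1}$. Hence the number of pairs with $v_k\in B$ equals the number of pairs with $v_{i+1}\in B$.

Apply Lemma \ref{concentration} to $(V,V)$ and to the $n$ pairs $(N(v),B)$. All but $o(p(G))$ directed paths miss only $o(n)$ vertices and have $e(N(v),B)/D+o(n)$ steps from $N(v)$ to $B$, for every $v$. The equality of the two counts thus gives
\begin{equation}\label{balance}
\sum_{v\in B}\mu(v)d(v)=\sum_{v\in V}\mu(v)\frac{e(N(v),B)}{D}+o(n).
\end{equation}
For $B=L$ the right side is $o(n)$, so $\mu(L)=o(1)$.

Now let $B\subseteq V_j$. If $v\in V_i$ is typical, then $e(N(v),B)/D$ equals $|B|+o(n)$ when $i=j$, and $\frac{r-2}{r-1}|B|+o(n)$ when $i\neq j$. So (\ref{balance}) becomes
\begin{equation}\label{balance2}
D\mu(B)=\frac{|B|}{r-1}\big((r-2)\mu(V)+\mu(V_j)\big)+o(n).
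\end{equation}
The choice $B=V_j$ yields $r(r-2)\mu(V_j)=(r-2)\mu(V)+o(1)$. As $r\geq 3$, we get $\mu(V_j)=\mu(V)/r+o(1)$. Substituting this into (\ref{balance2}) gives $\mu(B)=|B|\mu(V)/n+o(1)$, and summing over the parts extends the formula to every $B\subseteq V$. In other words,
$$p(A,B)=\frac{|B|}{n}\,p(A,V)+o(p(G)).$$
Finally, $p(A,V)=p(V,A)=(|A|/n+o(1))p(G)$, by reversing the paths and using the last formula.
\end{proof}

\begin{lemma}\label{paths}
Let $G$ be admissible, and let $u,v$ be distinct vertices. Then
\begin{equation}\label{vertex}
c(G)=(1+o(1))\frac{d(v)^2}{2n^2}\,p(G-v),
\end{equation}
and the number $q(u,v)$ of paths of length at least two between $u$ and $v$ satisfies
\begin{equation}\label{pair}
q(u,v)=(1+o(1))\frac{2D}{d(u)d(v)}\,c(G).
\end{equation}
\end{lemma}

\begin{proof}
Each cycle through $v$ corresponds to two directed paths of $G-v$ with both ends in $N(v)$. By Lemma \ref{ends}, the number of these cycles is given by the right side of (\ref{vertex}). A cycle of length $k$ in $G-v$ yields $2k$ directed paths on $k$ vertices, each of which determines the cycle. Almost all directed paths of $G-v$ have $n-o(n)$ vertices, so $c(G-v)=o(p(G-v))$. This proves (\ref{vertex}).

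By Lemma \ref{ends} and (\ref{vertex}), the number of directed paths of $G$ starting at $v$ is
$$(1+o(1))\frac{d(v)}{n}\,p(G-v)=(1+o(1))\frac{2n}{d(v)}\,c(G).$$
Summing over $v$, we obtain
\begin{equation}\label{total}
p(G)=(1+o(1))\frac{2n^2}{D}\,c(G).
\end{equation}
Applying (\ref{total}) and (\ref{vertex}) to $G-u$ shows that $p(G-u)=(1+o(1))d(v)^2p(G-u-v)/D$. Hence, by (\ref{vertex}) for the vertex $u$,
$$c(G)=(1+o(1))\frac{d(u)^2d(v)^2}{2n^2D}\,p(G-u-v).$$
On the other hand, at most $n$ paths between $u$ and $v$ have length two. The longer ones correspond to the directed paths of $G-u-v$ from $N(u)$ to $N(v)$. Thus $q(u,v)=(1+o(1))d(u)d(v)p(G-u-v)/n^2$ by Lemma \ref{ends}, and (\ref{pair}) follows.
\end{proof}

Adding an edge $uv$ creates exactly $q(u,v)$ cycles. So Lemma \ref{paths} has the following consequence.

\begin{corollary}\label{change}
Let $G$ and $G'$ be admissible graphs on the same vertex set.

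(1) If $G-v=G'-v$, then $c(G')/c(G)=(1+o(1))\big(d_{G'}(v)/d_G(v)\big)^2$.

(2) If $G'$ arises from $G$ by adding an edge between two vertices of degree $D+o(n)$, then $c(G')/c(G)=1+(2+o(1))/D$.
\end{corollary}

It was shown in \cite{MRS} that $T_{n,r}$ has the most cycles among complete $r$-partite graphs of order $n$. We need a gap of order $1/n$.

\begin{lemma}\label{unbalanced}
Let $K\not\cong T_{n,r}$ be a complete $r$-partite graph of order $n$ whose parts have size $n/r+o(n)$. Then
$$c(T_{n,r})\geq\Big(1+\frac{1}{r^2n}\Big)c(K).$$
\end{lemma}

\begin{proof}
Let $V_1$ be a largest part and $V_2$ a smallest part, of sizes $n_1\geq n_2+2$. Obtain $K'$ by moving one vertex from $V_1$ to $V_2$. Repeating this operation leads to $T_{n,r}$, so it suffices to prove the inequality with $K'$ in place of $T_{n,r}$.

Put $U=V_1\cup V_2$, and let $K_0$ be obtained from $K$ by turning $U$ into a clique. For a cycle $Q$ of $K_0$, let $Q_U$ be the graph on $U$ formed by the edges of $Q$ inside $U$. Let $\pi_j(Q)$ be the probability that a uniformly random $j$-subset of $U$ contains exactly one end of every edge of $Q_U$. By symmetry,
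$$c(K)=\sum_Q\pi_{n_1}(Q),\qquad c(K')=\sum_Q\pi_{n_1-1}(Q).$$

Suppose that $\pi_{n_1}(Q)>0$. Each component of $Q_U$ is then a path, possibly a single vertex, or an even cycle. Let $x$ be the sum of $\lfloor |V(J)|/2\rfloor$ over the components $J$, and let $h$ be the number of components of even order. There are $|U|-2x$ components of odd order, so
$$\pi_j(Q)=2^{h}\binom{|U|-2x}{j-x}\Big/\binom{|U|}{j}.$$
In particular $x\leq n_2$. Since $x\geq e(Q_U)/2$, we have
$$\frac{\pi_{n_1-1}(Q)}{\pi_{n_1}(Q)}=\frac{n_1-x}{n_2+1-x}\cdot\frac{n_2+1}{n_1}
=1+\frac{x(n_1-n_2-1)}{n_1(n_2+1-x)}\geq 1+\frac{e(Q_U)}{2n^2}.$$
The sum $\sum_Q\pi_{n_1}(Q)e(Q_U)$ counts the pairs consisting of a cycle of $K$ and one of its edges between $V_1$ and $V_2$. By (\ref{pair}), it equals $(2+o(1))n_1n_2c(K)/D$. Therefore
$$c(K')-c(K)\geq(1+o(1))\frac{c(K)}{r^2D}\geq\frac{c(K)}{r^2n}.\qedhere$$
\end{proof}

For the rest of this section, $F$ is as in Theorem \ref{main} and $G\in\Excyc(n,F)$. By (\ref{ESS}), $\chi(F)=r+1$. Fix a positive integer $a$ with $\ex(m,F)\leq e(T_{m,r})+a$ for all $m$, and put $\ell=2a+2$. As $G$ is $F$-free,
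\begin{equation}\label{window}
\text{no subgraph of $G$ consists of $T_{r\ell,r}$ and $a+1$ further edges on the same vertices.}
\end{equation}

\begin{lemma}\label{approximate}
$G$ has a Tur\'an partition $V_1,\ldots,V_r$, and every vertex has $o(n)$ neighbors in at least one part.
\end{lemma}

\begin{proof}
The graph $T_{n,r}$ is $F$-free. By Lemmas \ref{concentration} and \ref{weighted} and the AM--GM inequality,
$$(D/\ee)^n\ee^{-o(n)}\leq c(T_{n,r})\leq c(G)\leq p(G)\leq n^2\Big(\frac{2e(G)}{\ee n}+\sqrt n\Big)^n.$$
Hence $e(G)\geq e(T_{n,r})-o(n^2)$, and Lemma \ref{stability} gives the partition.

Suppose that a vertex $v$ has $\Omega(n)$ neighbors in every part. By Lemma \ref{tools}(1), $N(v)$ contains a copy of $T_{r\ell,r}$. Exchanging one vertex of this copy for $v$, we contradict (\ref{window}).
\end{proof}

\begin{lemma}\label{mindegree}
$\delta(G)\geq D-o(n)$.
\end{lemma}

\begin{proof}
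Otherwise there is a fixed $\eta\in(0,1/10]$ such that the set
$$Z=\{v\in V:\ d(v)\leq(1-\eta)D\}=\{z_1,\ldots,z_k\}$$
is nonempty. Note that $Z\subseteq L$ and $(1-\eta)D\geq 3n/5$. Obtain $G_0$ from $G$ by adding edges between $Z$ and $V\setminus L$ until every vertex of $Z$ has degree $\lceil(1-\eta)D\rceil$. The graph $G_0$ need not be $F$-free, but $c(G_0)\geq c(G)$.

Let $Y$ be the set given by Lemma \ref{tools}(2) for $G$. For $i=1,\ldots,k$, obtain $G_i$ from $G_{i-1}$ by deleting the edges at $z_i$ and joining $z_i$ to $Y$. All these graphs agree with $G$ outside $Z$, and their minimum degrees are at least $(1-\eta)D-o(n)$. So they are admissible, with common error terms. At step $i$, the degree of $z_i$ rises from $(1-\eta)D+o(n)$ to $D+o(n)$. By Corollary \ref{change}(1),
$$c(G_i)=\big((1-\eta)^{-2}+o(1)\big)c(G_{i-1})>c(G_{i-1}).$$
Thus $c(G_k)>c(G)$. But $G_k$ is $F$-free by Lemma \ref{tools}(2), which contradicts the choice of $G$.
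\end{proof}

Move each vertex of $L$ to a part in which it has $o(n)$ neighbors, and keep the names $V_1,\ldots,V_r$. By Lemma \ref{mindegree}, every vertex now lies in $o(n)$ wrong pairs, so we may take $L=\emptyset$. Let $K$ be the complete $r$-partite graph with these parts, and put $E^+=E(G)\setminus E(K)$ and $E^-=E(K)\setminus E(G)$.

\begin{lemma}\label{structure}
$|E^+|+|E^-|=O(1)$, and $|E^+|-|E^-|\leq \ex(n,F)-e(T_{n,r})$.
\end{lemma}

\begin{proof}
If some $V_i$ spans $a+1$ edges, take an $\ell$-subset of $V_i$ containing them and extend it by Lemma \ref{tools}(1). This contradicts (\ref{window}). Hence the set $B$ of ends of the edges in $E^+$ has at most $2ra$ vertices.

We claim that every $v\in V_i\setminus B$ is adjacent to all vertices outside $V_i$. Suppose that $w\notin V_i$ is not adjacent to $v$. By Corollary \ref{change}(2), $G+vw$ has more cycles than $G$, so it contains a copy of $F$ through $vw$. The neighbors of $v$ in this copy lie outside $V_i$, and so they have a common neighbor in $V_i$ that is not in the copy. Exchanging $v$ for this vertex gives a copy of $F$ in $G$, a contradiction. The claim shows that all pairs of $E^-$ lie inside $B$, and the first assertion follows.

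Now place each set $B\cap V_i$ in the $i$-th part of $T_{n,r}$, add $E^+$ and delete $E^-$. By the claim, every $f$-vertex subgraph of the resulting graph also occurs in $G$. So this graph is $F$-free, and it has $e(T_{n,r})+|E^+|-|E^-|$ edges.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{main}.}
Put $\sigma=\ex(n,F)-e(T_{n,r})$, and let $H\in\Ex(n,F)$. By Lemma \ref{FTZ}, $H$ arises from $T_{n,r}$ by $O(1)$ additions and deletions of edges. By Lemma \ref{structure}, $G$ arises from $K$ in the same way. Applying Corollary \ref{change}(2) to each of these changes, we get
$$c(H)=\Big(1+\frac{2\sigma+o(1)}{D}\Big)c(T_{n,r}),\qquad
c(G)=\Big(1+\frac{2(|E^+|-|E^-|)+o(1)}{D}\Big)c(K).$$
We know that $c(G)\geq c(H)$ and $|E^+|-|E^-|\leq\sigma$. By Lemma \ref{unbalanced}, this forces $K\cong T_{n,r}$. Then $|E^+|-|E^-|\geq\sigma-o(1)$, and both $|E^+|-|E^-|$ and $\sigma$ are integers. Hence $e(G)=e(T_{n,r})+\sigma=\ex(n,F)$.
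\qed

\section{Proof of Theorem \ref{three}}

In this section $r=2$ and $n=2m+1$. We write $T=T_{n,2}$, with parts $V_1$ and $V_2$ of sizes $m+1$ and $m$. An edge inside a part is called {\sl inner}.

We first show that an inner edge of $V_1$ creates more than three times as many cycles as an inner edge of $V_2$. Then we construct $F$ so that the graphs with the most edges must use both parts, while a graph with slightly fewer edges uses $V_1$ only.

Let $q_i$ be the number of paths in $T$ between two given vertices of $V_i$.

\begin{lemma}\label{bipartite}
For large $n$ we have $q_2<0.32\,q_1$. If $G$ arises from $T$ by adding $a_i=O(1)$ inner edges in $V_i$ for $i=1,2$, then
$$c(G)=c(T)+a_1q_1+a_2q_2+o(q_1).$$
\end{lemma}

\begin{proof}
Counting the paths by their length gives
$$q_1=m!\,(m-1)!\sum_{j=0}^{m-1}\frac{1}{j!\,j!},\qquad
q_2=(m+1)!\,(m-2)!\sum_{j=0}^{m-2}\frac{1}{j!\,(j+2)!}.$$
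The first sum exceeds $2.25$ and the second is less than $0.7$, so $q_2<0.32\,q_1$ for large $m$.

Exactly $a_1q_1+a_2q_2$ cycles of $G$ have a single inner edge, and $O(1)$ cycles consist of inner edges only. For any other cycle that is not in $T$, the inner edges form $k\geq 1$ disjoint paths with $j\geq 2$ edges in total. There are $O(1)$ choices for these paths, their cyclic order and their directions. Suppose that the cycle misses $b_i$ vertices of $V_i$. The lengths of the $k$ connecting paths then have a fixed sum, so they can be chosen in $O(n^{k-1})$ ways. Since $j+k$ vertices are already used, the remaining vertices of the cycle can be listed in
$$O\Big(\frac{(m+1)!\,m!}{n^{j+k}\,b_1!\,b_2!}\Big)$$
ways. Summing over $b_1$ and $b_2$, we obtain $O((m+1)!\,m!\,n^{-j-1})=O(q_1/n)$ cycles.
\end{proof}

We now define $F$. Take two disjoint copies of $K_{36,36}$, with sides $X_1,Y_1$ and $X_2,Y_2$. Join a new vertex $z$ to $18$ vertices of $Y_1$ and to $18$ vertices of $Y_2$. Add three independent edges between $Y_1$ and $Y_2$ whose ends are not adjacent to $z$. Finally, add a $5$-cycle consisting of $z$ and four new vertices. The graph $F-z$ is bipartite, so $\chi(F)=3$.

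\begin{lemma}\label{free}
Let $G_1$ arise from $T$ by adding two disjoint copies of $K_{1,17}$ in each part. Let $G_2$ arise from $T$ by adding three disjoint copies of $K_{1,17}$ in $V_1$. Then $G_1$ and $G_2$ are $F$-free.
\end{lemma}

\begin{proof}
Suppose that $F$ is embedded in one of these graphs. No vertex has $18$ neighbors in its own part. Some part contains $18$ vertices of $X_i$, so all of $Y_i$ lies in the other part, and $z$ lies in the part opposite to $Y_i$. Hence $Y_1\cup Y_2$ lies in one part, which therefore contains three independent inner edges. The $5$-cycle uses a further inner edge disjoint from these three. Neither $G_1$ nor $G_2$ has such a configuration.
\end{proof}

\begin{lemma}\label{contains}
Let $H$ arise from $T$ by adding and deleting $O(1)$ edges. Then $H$ contains $F$ if one of the following holds.

(1) Some vertex lies in $19$ inner edges.

(2) There are four independent inner edges, at least three of them in the same part.
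\end{lemma}

\begin{proof}
All but $O(1)$ vertices are adjacent to the whole opposite part. Every vertex of $F$ whose image is not specified below is sent to a new vertex of this kind.

(1) Let the vertex lie in $V_i$, and use it as $z$. Place $X_1\cup Y_2$ in $V_i$ and $Y_1\cup X_2$ in $V_{3-i}$. Use $18$ of the inner edges for the edges from $z$ to $Y_2$, and the last one for an edge of the $5$-cycle at $z$. The other three vertices of the $5$-cycle alternate between the parts.

(2) Let three of the edges lie in $V_i$, and use them as the edges between $Y_1$ and $Y_2$. Place $Y_1\cup Y_2$ in $V_i$, and $X_1\cup X_2\cup\{z\}$ in $V_{3-i}$. Let $uv$ be the fourth edge. If it lies in $V_i$, take the $5$-cycle $zuvww'z$ with $w\in V_{3-i}$ and $w'\in V_i$. Otherwise take $zwuvw'z$ with $w,w'\in V_i$.

In both cases, every edge used between the parts has an end that is adjacent to the whole opposite part.
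\end{proof}

\noindent{\bfseries Proof of Theorem \ref{three}.}
By Lemma \ref{contains}, $F$ satisfies condition (1) of Lemma \ref{FTZ}. So $\ex(n,F)=e(T_{n,2})+O(1)$, and any $H\in\Ex(n,F)$ arises from $T$ by adding and deleting $O(1)$ edges. Let $A_i$ be the set of inner edges of $H$ in $V_i$, and let $\nu_i$ be its matching number. Comparing $H$ with $G_1$ gives $|A_1|+|A_2|\geq 68$.

By Lemma \ref{contains}, $A_i$ has maximum degree at most $18$, and $\nu_i\leq 3$. By Vizing's theorem \cite{Vizing}, $A_i$ splits into $19$ matchings, so $|A_i|\leq 19\nu_i\leq 57$. Hence both $A_1$ and $A_2$ are nonempty. Lemma \ref{contains}(2) now gives $\nu_i\leq 2$, and so $|A_i|\leq 38$. Restoring the deleted edges of $H$ destroys no cycle. Therefore, by Lemma \ref{bipartite},
$$c(H)\leq c(T)+38(q_1+q_2)+o(q_1)<c(T)+51q_1\leq c(G_2).$$
As $G_2$ is $F$-free, $H\notin\Excyc(n,F)$.
\qed

\section{Proof of Theorem \ref{linear}}

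Let $r\geq 3$, let $t$ be a positive integer to be chosen later, and put $b=rt+1$. Let $M$ be the disjoint union of $K_{1,2t+1}$ and $b$ edges, and define
$$F=M\vee T_{2b(r-1),\,r-1},\qquad H=K_b\vee T_{n-b,r}.$$
Then $\chi(F)=r+1$. Let $G^*$ be obtained from $T_{n,r}$ by adding a $2t$-regular graph inside each part. We have
$$e(H)=e(T_{n,r})+\frac{bn}{r}+O(1),\qquad e(G^*)=e(T_{n,r})+tn.$$
We shall show that $H$ is the only graph with the most edges, and that $G^*$ has many more cycles, because its extra edges are spread evenly over the vertices.

\begin{lemma}\label{bothfree}
$H$ and $G^*$ are $F$-free.
\end{lemma}

\begin{proof}
After the deletion of any $b$ vertices, $F$ still contains $K_{r+1}$. So $H$ is $F$-free.

Suppose that $F$ is embedded in $G^*$. Each of the $r-1$ classes of size $2b$ has more than $2t$ vertices in some part of $G^*$. That part then contains no vertex of $F$ from outside the class. Hence $M$ lies in the one remaining part, which is impossible because $M$ has a vertex of degree $2t+1$.
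\end{proof}

\begin{lemma}\label{unique}
For sufficiently large $n$, $\Ex(n,F)=\{H\}$.
\end{lemma}

\begin{proof}
Let $G\in\Ex(n,F)$. By Lemma \ref{stability}, $G$ has a Tur\'an partition $V_1,\ldots,V_r$. By Lemma \ref{tools}(2) with $|Z|=1$, we have $\delta(G)\geq D-o(n)$. Put $\alpha_i(v)=d_{V_i}(v)/|V_i|$.

\medskip
\noindent{\bfseries Claim 1.} Let $j\in\{1,\ldots,r\}$, and let $W$ be a bounded set of vertices, each with $\Omega(n)$ neighbors in $V_j$. Then $\sum_{w\in W}\prod_{i\neq j}\alpha_i(w)\leq b+o(1)$.

\begin{proof}
Choose $u_i\in V_i$ uniformly and independently for $i\neq j$. The sum is the expected number of vertices of $W$ adjacent to all the $u_i$. If it exceeds $b$ by a positive constant, then some $b+1$ vertices of $W$ have $\Omega(n)$ common neighbors in every $V_i$ with $i\neq j$. Use them as the centers of the $b+1$ stars of $M$, with typical vertices of $V_j$ as leaves. Lemma \ref{tools}(1) extends this copy of $M$ to a copy of $F$, a contradiction.
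\end{proof}

\noindent{\bfseries Claim 2.} Along a subsequence, there is a partition $V=W\cup U_1\cup\cdots\cup U_r$ such that

(a) $|W|$ is constant, and $\alpha_i(w)$ tends to a positive limit $\beta_i(w)$ for all $w\in W$ and all $i$;

(b) $U_i$ differs from $V_i$ in $o(n)$ vertices, and each vertex of $G-W$ lies in $o(n)$ wrong pairs of the partition $U_1,\ldots,U_r$;

(c) $G[U_i]$ has maximum degree at most $2t$ after the deletion of $O(1)$ vertices.

\begin{proof}
Put $\gamma=1/(4rf)$, and let $W_0$ be the set of vertices with $\alpha_i\geq\gamma$ for all $i$. Applying Claim 1 to subsets of $W_0$ gives $|W_0|=O(1)$. Place every other vertex $v$ in a class $U_i'$ with $\alpha_i(v)<\gamma$. The typical vertices of $V_i$ go to $U_i'$.

By the bound on $\delta(G)$, a vertex of $U_i'$ has at most $\gamma n$ non-neighbors outside $V_i$. So any $f$ vertices of $U_i'$ have $\Omega(n)$ common neighbors in each $V_j$ with $j\neq i$. By Lemma \ref{tools}(1), $G[U_i']$ is $M$-free. Thus either its maximum degree is at most $2t$, or its matching number is bounded and it has a vertex cover of bounded size. Let $Z$ be the union of $W_0$ and these covers. A vertex of $U_i'\setminus Z$ has at most $2t+|Z|+|L|=o(n)$ neighbors in $V_i$, and hence $o(n)$ non-neighbors outside $V_i$.

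Label the vertices of $Z$, and pass to a subsequence on which $|Z|$ is constant and all $\alpha_i(z)$ with $z\in Z$ converge. Let $W$ consist of the vertices of $Z$ whose limits are all positive. Add each other $z\in Z$ to a class $U_i'\setminus Z$ for which $\alpha_i(z)\to 0$; again $z$ has $o(n)$ non-neighbors outside $V_i$. The resulting classes $U_i$ are as required.
\end{proof}

Since $e(G)\leq e(T_{n-|W|,r})+\sum_ie(G[U_i])+\sum_{w\in W}d(w)$ and $e(G)\geq e(H)$, we have
\begin{equation}\label{surplus}
\frac{bn}{r}\leq\sum_{i=1}^re(G[U_i])+\frac nr\sum_{w\in W}\Big(\sum_{i=1}^r\beta_i(w)-r+1\Big)+o(n).
\end{equation}
By (b) and (c), the first sum is at most $tn+o(n)$. As $b>rt$, the set $W$ contains a vertex $w$.

No $G[U_i]$ has a matching of size $b$. Indeed, such a matching and a star centered at $w$ with leaves in $U_i$ would form $M$. Lemma \ref{tools}(1), applied to $G-W$ and the sets $N(w)\cap U_j$, would then give $F$. By (b), it follows that $e(G[U_i])=o(n)$. Now (\ref{surplus}) and Claim 1 give, for every $j$,
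$$b\leq\sum_{w\in W}\Big(1-\sum_{i=1}^r(1-\beta_i(w))\Big)\leq\sum_{w\in W}\prod_{i=1}^r\beta_i(w)\leq\sum_{w\in W}\prod_{i\neq j}\beta_i(w)\leq b.$$
Equality holds throughout, and all the limits are positive. Hence $\beta_j(w)=1$ for all $j$ and all $w\in W$, and $|W|=b$.

An edge of $G[U_i]$, together with $b$ stars centered at the vertices of $W$, would again give $M$ and then $F$. So $G-W$ is $r$-partite, and $e(G)\geq e(H)$ forces $G\cong H$. Thus every sequence of extremal graphs has a subsequence consisting of copies of $H$, which proves the lemma.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{linear}.}
By Lemma \ref{unique}, $\Ex(n,F)=\{H\}$ and $\ex(n,F)=e(T_{n,r})+O(n)$. The graph $H$ arises from $T_{n,r}$ by making $b$ suitable vertices adjacent to all others. Treating them one at a time with Corollary \ref{change}(1), we get
$$c(H)=(1+o(1))\Big(\frac{r}{r-1}\Big)^{2b}c(T_{n,r}).$$
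The graph $G^*$ arises from $T_{n,r}$ by adding $tn$ edges, and all intermediate graphs are admissible with degrees $D+O(1)$. By Corollary \ref{change}(2),
$$c(G^*)=\Big(1+\frac{2+o(1)}{D}\Big)^{tn}c(T_{n,r})=(1+o(1))\exp\Big(\frac{2rt}{r-1}\Big)c(T_{n,r}).$$
Therefore
$$\lim_{n\to\infty}\ln\frac{c(G^*)}{c(H)}=2rt\Big(\frac1{r-1}-\ln\frac{r}{r-1}\Big)-2\ln\frac{r}{r-1}.$$
Since $\ln\frac{r}{r-1}<\frac1{r-1}$, we can choose $t$ so that this limit exceeds $\ln C$. By Lemma \ref{bothfree}, $G^*$ is $F$-free, and the theorem follows.
\qed

\end{document}
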